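\documentclass[aps,pre,amsmath,amssymb,twocolumn]{revtex4-1}
\newcommand{\ave}[1]{\langle #1 \rangle}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{Sum rules for non-affine rearrangements and the persistence of soft modes between inherent structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact relations between the soft modes of two inherent structures and the non-affine rearrangement that connects them. They hold for smooth pair potentials in any dimension, for any system size and at finite shear strain. Two sum rules show that a rearrangement of small amplitude $\delta$ is carried by modes of frequency $O(\delta)$ in both minima, and that the stiffness along it changes by twelve times the energy released, up to terms of fifth order. A third relation bounds the cutoff-averaged change in the spatial distribution of soft modes by a multiple of $\zeta\ln(1/\zeta)$, where $\zeta$ is a weighted fraction of altered bonds. It needs no assumption on the spectrum, and the logarithm is optimal. The link between the hierarchy of the energy landscape and the localization of soft modes, so far inferred from simulations, thus takes a quantitative form in which the control parameter is the mismatch between minima.
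\end{abstract}

\maketitle

A supercooled liquid visits many minima of its potential energy, or inherent structures (ISs), before it relaxes \cite{Heuer}. Yet the soft modes of a single IS indicate where the liquid will reorganize, much as they locate plastic events in amorphous solids \cite{WC,Manning,LB,review}. Mosayebi, Ilg, Widmer-Cooper and Del Gado proposed an explanation from simulations of soft disks \cite{MIWD}. They found that the overlap between the Debye-Waller (DW) factors of a configuration and the soft modes of its sheared and quenched copy is constant up to a strain $\gamma_c\approx0.07$. They inferred that the minima of one meta-basin share their soft regions, which change in irreversible transitions. They also found that non-affine displacements (NADs) at small strain follow the very softest modes, whereas DW factors involve about $1\%$ of the spectrum. Other simulations show that soft regions outlive many rearrangements \cite{WC,Schoenholz}. The corresponding theory rests largely on cubic or quartic expansions along one coordinate \cite{Wales,Kapteijns,Ji20,Ji22} and on mean-field models \cite{Suda}. This leaves two questions open for an actual particle system. Why should the passage to another minimum follow the soft modes of the first? And how much must change before the soft regions move?

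Here we answer both questions in terms of the mismatch between the two minima. We obtain two sum rules for an arbitrary pair of ISs. They imply that a small rearrangement is soft both before and after it occurs, that its barrier is low, and that its stiffening measures the energy it releases. We then bound the change of the soft-mode map uniformly in the system size, allowing a fraction of the bonds to change arbitrarily. The derivations are given in the Appendices.

We consider $N$ particles of unit mass in a periodic box of volume $V$ in $D$ dimensions. The energy is a sum of central potentials $\phi_b({\bf r}_b)$ over bonds $b=(ij)$, periodic images included. The potentials are five times continuously differentiable for $r>0$, and are either of finite range or inverse powers with exponent larger than $D$. Our running example is the mixture of Ref.~\cite{MIWD}, with $\phi\propto r^{-12}$. Let $X=\{{\bf r}_i\}$ be a local minimum, and let $X'$ be \emph{any} local minimum in the box sheared by $\gamma$, where $\gamma=0$ is allowed. It may result from shearing and quenching, or be the IS visited at a later time. Primes refer to $X'$, and we take the translations to be the only zero modes.

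The NAD field is ${\bf d}_i={\bf r}'_i-{\bf r}_i-\gamma y_i{\bf e}_x$, with the origin chosen so that $\sum_i{\bf d}_i=0$. Bond $b$ changes by ${\bf u}_b=\gamma y_b{\bf e}_x+{\bf d}_j-{\bf d}_i$, and we call $\delta_b=|{\bf u}_b|/r_b$ its mismatch. The Hessian $H$ is built from the bond stiffness matrices $K_b=\nabla\nabla\phi_b$ and has modes ${\bf e}_k$ with frequencies $\omega_k$. We write $P_\omega$ for the projector on the modes with $0<\omega_k<\omega$. The soft-mode map is
\begin{equation}
p_i(\omega)=\sum_{0<\omega_k<\omega}|{\bf e}_k^i|^2 .
\end{equation}

We begin with the rearrangement. Let $E$, $\sigma$ and $\mu$ be the energy, shear stress and relaxed shear modulus of $X$, and let ${\bf d}_0$ be its linear NAD per unit strain \cite{ML}. The stiffness along the part of the NAD that linear response misses is
\begin{equation}
S=({\bf d}-\gamma{\bf d}_0)\cdot H({\bf d}-\gamma{\bf d}_0)\ge0 .
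\end{equation}
The quantity $S'$ is defined likewise from $H'$, ${\bf d}'_0$ and ${\bf d}'_i={\bf d}_i-\gamma d_{i,y}{\bf e}_x$. The stress relaxed and the energy released, relative to elastic loading, are
\begin{align*}
\Delta\sigma&=\tfrac12\gamma(\mu+\mu')-(\sigma'-\sigma),\\
\Delta E&=E-E'+\tfrac12\gamma V(\sigma+\sigma')-\tfrac1{12}\gamma^2V(\mu'-\mu).
\end{align*}
Then every pair of minima obeys (Appendix~\ref{app:sum})
\begin{align}
S+S'&=Q-2\gamma V\Delta\sigma, \label{sum1}\\
S'-S&=12\,\Delta E+R. \label{sum2}
\end{align}
Here $Q$ and $R$ are explicit sums over bonds that depend only on the two end configurations. Their essential property is that they start at fourth and fifth order in the mismatch. With $f_b(s)=\phi_b({\bf r}_b+s{\bf u}_b)$,
\begin{equation}
|Q|\le\frac{W_4}{6},\quad |R|\le\frac{W_5}{60},\quad
W_m=\sum_b\max_{0\le s\le1}|f_b^{(m)}| . \label{W}
\end{equation}
No reaction coordinate or truncation is involved, and any number of barriers may separate $X$ from $X'$.

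Consider first $\gamma=0$. A generic displacement has a stiffness of second order in $\delta_b$. Since $S$ and $S'$ are both non-negative, Eq.~(\ref{sum1}) forces each of them to be of fourth order. The weight of ${\bf d}$ on stiff modes is therefore small in both minima:
\begin{equation}
|{\bf d}-P_\omega{\bf d}|^2+|{\bf d}-P'_\omega{\bf d}|^2\le Q/\omega^2 . \label{spec}
\end{equation}
For the $r^{-12}$ potential with all $\delta_b\le\delta<1$, the right-hand side is at most $(\omega_*/\omega)^2|{\bf d}|^2$, where
\begin{equation}
\omega_*=\sqrt{35}\;\omega_0\,\delta\,(1-\delta)^{-8}. \label{wstar}
\end{equation}
The microscopic frequency $\omega_0$ is given by $\omega_0^2=2\max_i\sum_{b\ni i}k_b$, with $k_b=156\,\phi_b/r_b^2$ the radial stiffness. A proportionality between amplitude and frequency was obtained by Ji \emph{et al.} as a scaling law for a quartic double well, and tested on elementary excitations \cite{Ji22}. Equations~(\ref{spec}) and (\ref{wstar}) establish it as a many-body inequality for all pairs of minima.

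Equation~(\ref{spec}) can be averaged over any set of minima $X'$, such as those reached in iso-configurational runs from $X$. Up to $\ave{Q}/\omega^2$, their mean squared displacement lies in the soft subspace of the \emph{initial} IS, however many minima were visited on the way. A group of minima with small mismatch is thus spanned, to this accuracy, by the soft modes of any one of its members.

The same sum rule locates the rearrangement in space:
\begin{gather}
\sum_i\Big(|{\bf d}_i|-|{\bf d}|\sqrt{p_i(\omega)}\Big)_+^2\le Q/\omega^2, \label{env}\\
|{\bf d}_i|^2\Big(\frac1{\chi_i}+\frac1{\chi'_i}\Big)\le Q . \label{dw}
\end{gather}
Here $(x)_+=\max(x,0)$, and $T\chi_i=T\sum_{\omega_k>0}|{\bf e}_k^i|^2/\omega_k^2$ is the harmonic DW factor at temperature $T$. By Eq.~(\ref{env}), the soft-mode map is an envelope for the NAD map. An event of amplitude $\delta$ on $n_c$ bonds has $Q=O(n_c\delta^4)$. By Eq.~(\ref{dw}), its most mobile particle then has a DW factor at least of order $T/(n_c\delta^2)$, both before and after the event. A small rearrangement needs a soft spot and leaves one behind. Appendix~\ref{app:local} gives a local version that is unaffected by distant events.

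We turn to the distinction between reversible and irreversible transitions. At $\gamma=0$ the energy $U$ along the straight path satisfies
\begin{equation}
\max_{0\le s\le1}U(X+s{\bf d})-\min(E,E')\le W_4/72 . \label{barrier}
\end{equation}
Two minima with $W_4/72\lesssim T$ are therefore separated by a barrier of at most thermal height in both directions, as expected within a meta-basin. The constants $1/6$ in Eq.~(\ref{W}) and $1/72$ in Eq.~(\ref{barrier}) cannot be improved (Appendix~\ref{app:opt}).

Irreversibility enters through Eq.~(\ref{sum2}), since the ratio of forward to backward Arrhenius factors is $e^{\Delta E/T}$. Up to the fifth-order term $R$, a transition between minima of equal energy leaves the stiffness along its own direction unchanged. A transition that is hard to reverse raises it by $12\Delta E$. There is then a load whose compliance falls by at least the factor $S'/S$. This is an exact counterpart of the association between irreversibility and changing softness suggested in Ref.~\cite{MIWD}. It extends to many bodies the relations between energy and curvature known for one-dimensional wells \cite{Wales,Ji20}.

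Under shear, Eq.~(\ref{sum1}) gives
\begin{equation}
\omega|{\bf d}-P_\omega{\bf d}|\le|\gamma|\sqrt{V(\mu_B-\mu)}+\sqrt{Q-2\gamma V\Delta\sigma}, \label{shear}
\end{equation}
where $\mu_B$ is the Born modulus. The first term is the familiar linear response \cite{ML}, and the second accounts for all changes of basin. Equation~(\ref{sum1}) also requires $12\gamma V\Delta\sigma\le W_4$, so stress cannot relax without a quartic mismatch. At small strain and amplitude, then, the NAD is confined to the bottom of the spectrum. The DW factor measured over a finite time $t$ behaves differently. A harmonic mode started with thermal velocity contributes $T\sin^2(\omega_kt)/\omega_k^2\le Tt^2$ to the total squared displacement, so any $o(N)$ modes carry a vanishing share of it. This accounts for the different spectral content of the two fields reported in Ref.~\cite{MIWD}.

We now ask how much the soft-mode map itself can change. Standard bounds on eigenvectors require a spectral gap \cite{DK,TV}, and a large glass has none. A level at the cutoff can cross it under an arbitrarily small perturbation. We therefore choose a frequency scale $\Omega$ and average over the cutoff $\omega$ with density $2\Omega^2\omega/(\omega^2+\Omega^2)^2$. This average, written $\ave{\cdot}_\Omega$, has median $\Omega$ and gives weight $3/5$ to the interval $[\Omega/2,2\Omega]$. The load that the soft modes place on a bond is measured by
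\begin{equation}
\psi_b=\sum_k\frac{\Omega^2\,|{\bf e}_k^j-{\bf e}_k^i|^2}{(\omega_k^2+\Omega^2)^2}\le\frac{2D}{\Omega^2},
\end{equation}
and the weighted number of altered bonds per particle is
\begin{equation}
\zeta=\frac1N\sum_b\min\Big\{1,\ \frac{\|K'_b-K_b\|}{D}\sqrt{\psi_b\psi'_b}\Big\}, \label{zeta}
\end{equation}
with $\|\cdot\|$ the operator norm. For any two minima and any $\Omega>0$ we find (Appendix~\ref{app:map})
\begin{equation}
\Big\langle\frac1N\sum_i|p_i(\omega)-p'_i(\omega)|\Big\rangle_\Omega\le D\,\Phi(\zeta), \label{main}
\end{equation}
where $\Phi(\zeta)=2\zeta(1-\ln\zeta)$ for $\zeta\le1$ and $\Phi=2$ otherwise. The bound contains no factor that grows with $N$, and assumes nothing about the density of states or the localization of the modes. The logarithm cannot be removed (Appendix~\ref{app:opt}). A version for a fixed number of modes is given in Eq.~(\ref{fixed}).

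Equation~(\ref{main}) controls the statistical overlaps used in simulations. Let $O$ be the fraction of particles in the top quartile of $p$ that are also in the top quartile of another field, such as the DW factor, the propensity or the NAD magnitude. (We omit the removal of one- and two-particle clusters made in Ref.~\cite{MIWD}.) Let $O'$ be the same with $p'$ in place of $p$. Then for every $h>0$
\begin{equation}
|O-O'|\le2\nu(h)+\frac{2}{hN}\sum_i|p_i-p'_i| , \label{overlap}
\end{equation}
where $\nu(h)$ is the fraction of particles with $p_i$ within $h$ of the quartile threshold. If the values of $p_i$ do not pile up at this threshold, all such overlaps are preserved as $\zeta\to0$.

Three features of $\zeta$ explain the persistence of soft regions. First, each bond counts at most once, however violently it changes. For the $r^{-12}$ potential, if $cN$ bonds change arbitrarily and all others have $\delta_b\le\delta<1$,
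\begin{equation}
\zeta\le c+\frac{2}{\Omega^2}\big[(1-\delta)^{-14}-1\big]\frac1N\sum_bk_b . \label{split}
\end{equation}
Consider a single event with a bounded core and an elastic strain field decaying as $r^{-D}$. It has $N\zeta=O(\ln N)$, and changes $\sum_i|p_i-p'_i|$ by $O(\ln^2N)$ on average, out of a total weight proportional to $N$. In a large system no such event can renew the map, whatever its barrier.

Second, $\Phi$ is concave, so Eq.~(\ref{main}) survives averaging over samples or trajectories, with $\zeta$ replaced by its mean. Moreover $\zeta\le N^{-1}\sum_b\min\{1,2\|K'_b-K_b\|/\Omega^2\}$, which is a bond-breaking function of the inherent dynamics. For any dynamics and temperature, the map cannot decay before this measure of structural relaxation has grown. This gives a basis for the long lifetimes observed in Refs.~\cite{WC,Schoenholz}.

Third, a bond matters only as far as the soft modes load it. Write $\ell_k=\sum_bk_b|{\bf e}_k^j-{\bf e}_k^i|^2$. Then $\sum_bk_b\psi_b=\Gamma\bar M$, where $\bar M=\sum_k\Omega^2/(\omega_k^2+\Omega^2)$ is the mean number of modes below the cutoff and $\Gamma$ is the mean of $\ell_k/(\omega_k^2+\Omega^2)$ with the same weights. If $\|K'_b-K_b\|\le\kappa k_b$ for all bonds, the Cauchy-Schwarz inequality gives $DN\zeta\le\kappa(\Gamma\bar M\,\Gamma'\bar M')^{1/2}$, with the same $k_b$ used in both minima. Up to the logarithm, the \emph{relative} change of the map is thus at most of order $\kappa\Gamma$. Sound waves have $\ell_k\propto\omega_k^2$ and contribute $O(1)$ to $\Gamma$. For a localized mode $\ell_k$ stays finite as $\omega_k\to0$. The guarantee is accordingly strongest for a broad band and weakest for the softest localized modes.

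These results take the mismatch as an input. We have not shown that shearing and quenching keeps it small for $\gamma<\gamma_c$, and we do not derive $\gamma_c$. Nor have we evaluated the bounds on simulated configurations, where the worst-case forms (\ref{wstar}) and (\ref{split}) are likely to be conservative. Jumps by a whole particle diameter are not confined to soft modes by Eq.~(\ref{spec}). Finally, a large mismatch need not move the soft regions: a cyclic exchange of identical particles breaks cages but leaves the map, as a function of position, unchanged.

In summary, low barriers, soft rearrangements and persistent soft regions all follow from a small mismatch between minima, for any system size and dimension. A small rearrangement is carried by modes whose frequency is at most proportional to its amplitude, and its stiffening is fixed by the energy it releases. The soft-mode map changes at most in proportion to the weighted fraction of altered bonds, up to an unavoidable logarithm. All quantities involved can be computed from pairs of ISs. It would be interesting to measure how $Q$ and $\zeta$ grow across $\gamma_c$.

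\appendix

\section{\label{app:sum}Sum rules for a pair of minima}

Define for each bond
\begin{align*}
Q_b&=f_b''(0)+f_b''(1)-2[f_b'(1)-f_b'(0)],\\
R_b&=f_b''(1)-f_b''(0)+12[f_b(1)-f_b(0)]\\
&\quad-6[f_b'(0)+f_b'(1)],
\end{align*}
where primes on $f$ denote derivatives, and set $Q=\sum_bQ_b$ and $R=\sum_bR_b$. Integration by parts gives the classical remainders of the trapezoidal rule and of its end-corrected form,
\begin{align*}
Q_b&=\int_0^1s(1-s)f_b^{(4)}\,ds,\\
R_b&=\frac12\int_0^1s^2(1-s)^2f_b^{(5)}\,ds .
\end{align*}
The two kernels integrate to $1/6$ and $1/60$, which proves Eq.~(\ref{W}). If a bond passes through the origin along the path, we set $W_m=\infty$. The definitions of $Q$ and $R$, and the sum rules below, are unaffected.

It remains to evaluate $f=\sum_bf_b$ at its end points. Let ${\bf g}_b=\nabla\phi_b({\bf r}_b)$. Force balance in $X$ means that
\begin{equation}
\sum_b{\bf g}_b\cdot({\bf w}_j-{\bf w}_i)=0 \label{balance}
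\end{equation}
for every periodic field ${\bf w}$, and the same holds for ${\bf g}'_b$. Hence $f'(0)=\gamma\sum_bg_{b,x}y_b=\gamma V\sigma$.

For the second derivative, define $V\mu_B=\sum_by_b^2K_{b,xx}$ and $\Xi\cdot{\bf w}=\sum_by_b{\bf e}_x\cdot K_b({\bf w}_j-{\bf w}_i)$. The linear response is ${\bf d}_0=-H^{-1}\Xi$, with the inverse taken orthogonally to translations, and $V\mu=V\mu_B-{\bf d}_0\cdot H{\bf d}_0$ \cite{ML}. Completing the square,
\[
f''(0)=\gamma^2V\mu_B+2\gamma\,\Xi\cdot{\bf d}+{\bf d}\cdot H{\bf d}=\gamma^2V\mu+S .
\]
Since $y'_b=y_b+d_{j,y}-d_{i,y}$, we can also write ${\bf u}_b=\gamma y'_b{\bf e}_x+{\bf d}'_j-{\bf d}'_i$. The same computation in $X'$ gives $f'(1)=\gamma V\sigma'$ and $f''(1)=\gamma^2V\mu'+S'$. Inserting these values, with $f(0)=E$ and $f(1)=E'$, into $Q$ and $R$ yields Eqs.~(\ref{sum1}) and (\ref{sum2}).

For any field ${\bf w}$ of zero mean, expansion in modes and the Cauchy-Schwarz inequality give
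\begin{gather*}
\omega^2|{\bf w}-P_\omega{\bf w}|^2\le{\bf w}\cdot H{\bf w},\qquad
|{\bf w}_i|^2\le\chi_i\,{\bf w}\cdot H{\bf w},\\
|(P_\omega{\bf w})_i|\le|{\bf w}|\sqrt{p_i(\omega)} .
\end{gather*}
Applied to ${\bf d}$ in both minima at $\gamma=0$, these prove Eqs.~(\ref{spec}), (\ref{env}) and (\ref{dw}). Equation~(\ref{shear}) follows from the first of them, from the triangle inequality for the norm $({\bf w}\cdot H{\bf w})^{1/2}$, and from $S\le Q-2\gamma V\Delta\sigma$. For the statement on compliance take $\gamma=0$ and the load ${\bf F}=H'{\bf d}$. Then ${\bf F}\cdot H'^{-1}{\bf F}=S'$, while ${\bf F}\cdot H^{-1}{\bf F}\ge({\bf F}\cdot{\bf d})^2/S=S'^2/S$.

For $\phi\propto r^{-12}$, write $|{\bf r}+s{\bf u}|^2=r^2(1+zs)(1+\bar zs)$ with a complex number $z$ of modulus $|{\bf u}|/r$. The Taylor coefficients of $(1+zs)^{-6}(1+\bar zs)^{-6}$ are dominated by those of $(1-|z|s)^{-12}$. The $m$th derivative of $\phi$ along a unit vector is therefore at most $12\cdot13\cdots(11+m)\,\phi/r^m$ in modulus. The bond length stays above $r_b(1-\delta_b)$ on the path, so
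\[
\max_s|f_b^{(4)}|\le210\,k_b|{\bf u}_b|^2\,\delta_b^2(1-\delta_b)^{-16}.
\]
At $\gamma=0$ we have $\sum_bk_b|{\bf u}_b|^2\le\omega_0^2|{\bf d}|^2$, and Eq.~(\ref{wstar}) follows from $Q\le W_4/6$. The norm of a symmetric multilinear form on a Euclidean space is attained on equal arguments \cite{Banach}, so the bound for $m=3$ also holds for mixed derivatives. Integrating it along the path gives $\|K'_b-K_b\|\le k_b[(1-\delta_b)^{-14}-1]$, which yields Eq.~(\ref{split}).

\section{\label{app:local}Barriers and isolated rearrangements}

Let $\gamma=0$, so that $f(s)=U(X+s{\bf d})$ and $f'(0)=f'(1)=0$. Assume $E'\ge E$; otherwise exchange the minima. Cubic Hermite interpolation, with $f^{(4)}\le W_4$, gives
\begin{equation}
f(s)-E\le(E'-E)(3s^2-2s^3)+\frac{W_4}{24}s^2(1-s)^2 . \label{hermite}
\end{equation}
Near $s=1$ we have $f(s)\ge E'$, and $1-3s^2+2s^3=(1-s)^2(1+2s)$. Dividing by $(1-s)^2$ and letting $s\to1$ shows that $E'-E\le W_4/72$. The right-hand side of Eq.~(\ref{hermite}) is then at most $(W_4/72)(6s^2-8s^3+3s^4)$. This polynomial has derivative $12s(1-s)^2\ge0$ and equals $1$ at $s=1$, which proves Eq.~(\ref{barrier}).

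To isolate one event we adapt the localization formula used for Schr\"odinger operators \cite{CFKS}. Choose scalar weights $w_i$ and set ${\bf v}_i=w_i{\bf d}_i$ and ${\bf q}_b=w_j^2{\bf d}_j-w_i^2{\bf d}_i$. For any symmetric matrix $K$, expanding both sides shows that
\begin{multline*}
({\bf v}_j-{\bf v}_i)\cdot K({\bf v}_j-{\bf v}_i)\\
={\bf u}_b\cdot K{\bf q}_b+(w_i-w_j)^2\,{\bf d}_i\cdot K{\bf d}_j .
\end{multline*}
Take $K=K_b+K'_b$ and sum over bonds. By Eq.~(\ref{balance}) we may subtract $2({\bf g}'_b-{\bf g}_b)\cdot{\bf q}_b$ from each term. Thus ${\bf v}\cdot(H+H'){\bf v}=Q_w$, where
\[
Q_w=\sum_b\big[\boldsymbol\rho_b\cdot{\bf q}_b+(w_i-w_j)^2\,{\bf d}_i\cdot(K_b+K'_b){\bf d}_j\big].
\]
The vector $\boldsymbol\rho_b=(K_b+K'_b){\bf u}_b-2({\bf g}'_b-{\bf g}_b)$ is again a trapezoidal remainder, of order $|{\bf u}_b|^3$. For a particle $l$ with $w_l=1$, the Cauchy-Schwarz inequality gives
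\begin{equation}
|{\bf d}_l|^2\le\big(Q_w+\Omega^2|{\bf v}|^2\big)\sum_k\frac{|{\bf e}_k^l|^2}{\omega_k^2+\Omega^2},
\end{equation}
and the same holds with the modes of $X'$. Only bonds that touch the support of $w$ enter $Q_w$, and ${\bf d}$ may be shifted by any constant vector. This is the local form of Eq.~(\ref{dw}).

\section{\label{app:map}Stability of the soft-mode map}

Let $n=DN$, $G=(H+\Omega^2)^{-1}$ and $A=\Omega^2G$. The spectrum of $A$ lies in $[0,1]$. The condition $\omega_k<\omega$ selects the eigenvalues of $A$ above $t=\Omega^2/(\omega^2+\Omega^2)$, and $\ave{\cdot}_\Omega$ is the uniform average over $0<t<1$. Let $\Pi_t$ be the projector on these eigenvalues. The translations are common to both minima, so $\Pi_t-\Pi'_t=P_\omega-P'_\omega$. We write $\|\cdot\|_1$ for the trace norm and $\|\cdot\|_2$ for the Frobenius norm. For a diagonal matrix $Z$ carrying the sign of $p_i-p'_i$ on particle $i$,
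\begin{equation}
\sum_i|p_i-p'_i|=\Tr Z(\Pi_t-\Pi'_t)\le\|\Pi_t-\Pi'_t\|_1 . \label{diag}
\end{equation}

We first show that $\varepsilon=\|A-A'\|_1$ is at most $n\zeta$. Let $B_b$ be the operator ${\bf w}\mapsto{\bf w}_j-{\bf w}_i$. The resolvent identity gives
\[
A-A'=\sum_b\Omega^2\,GB_b^{\rm T}(K'_b-K_b)B_bG' .
\]
Each term has rank at most $D$. Since $\psi_b=\Omega^2\|B_bG\|_2^2$, its trace norm is at most $\|K'_b-K_b\|(\psi_b\psi'_b)^{1/2}$. Write $A-A'=Y_1+Y_2$, where $Y_1$ collects the bonds for which the minimum in Eq.~(\ref{zeta}) equals $1$, and let $r$ be its rank. By Weyl's inequality, the $(r+m)$th singular value of $A-A'$ is at most the $m$th singular value of $Y_2$. The first $r$ singular values are at most $1$, because $0\le A,A'\le1$. Hence $\varepsilon\le r+\|Y_2\|_1\le n\zeta$. We also have $\varepsilon\le n$.

Next we show that
\begin{equation}
\int_0^1\|\Pi_t-\Pi'_t\|_1\,dt\le n\,\Phi(\varepsilon/n). \label{lemma}
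\end{equation}
Averaging over a threshold to avoid a gap condition is an idea of Connes \cite{Connes}, and the resolvent integral below is familiar from Kato's theory of smooth perturbations \cite{Kato}. For $x\ne0$ and $\eta>0$, the step function can be written as
\[
\theta(x)=\frac12+h_\eta(x)+\frac1\pi\int_\eta^\infty{\rm Re}\,\frac{1}{x-iy}\,dy ,
\]
with $h_\eta(x)=\pi^{-1}\arctan(\eta/x)$. We apply this to $A-t$ and $A'-t$ and bound the last two terms separately, taking $\eta\le1/\pi$.

Since $|h_\eta(x)|\le\min\{1/2,\eta/(\pi|x|)\}$, the integral of $|h_\eta|$ over any interval of unit length is at most $(2\eta/\pi)[1+\ln(\pi/4\eta)]$. The $2n$ eigenvalues of $A$ and $A'$ therefore contribute at most
\begin{equation}
(4n\eta/\pi)\,[1+\ln(\pi/4\eta)] \label{near}
\end{equation}
to the left-hand side of Eq.~(\ref{lemma}).

For the integral term let $J=(A-t-iy)^{-1}$, and diagonalize $A'-A=\sum_m\beta_m{\bf v}_m{\bf v}_m^{\rm T}$ with unit vectors ${\bf v}_m$ and $\sum_m|\beta_m|=\varepsilon$. From $J-J'=J(A'-A)J'$ and the normality of $J'$,
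\[
\|J-J'\|_1\le\sum_m|\beta_m|\,|J{\bf v}_m|\,|J'{\bf v}_m| .
\]
For any unit vector ${\bf v}$, expansion in the eigenvectors of $A$ gives
\[
\int_0^1|J{\bf v}|^2dt\le\max_a\int_0^1\frac{dt}{(a-t)^2+y^2}\le\min\Big\{\frac\pi y,\frac1{y^2}\Big\},
\]
and likewise for $J'$. By the Cauchy-Schwarz inequality in $t$, we obtain $\int_0^1\|J-J'\|_1dt\le\varepsilon\min\{\pi/y,1/y^2\}$. Taking the Hermitian part does not increase the trace norm, so this term contributes at most
\begin{equation}
\varepsilon\,[1+\ln(1/\pi\eta)] . \label{far}
\end{equation}

Put $x=\varepsilon/n$; the case $x=0$ is trivial. If $x\le4/\pi^2$, choose $\eta=\pi x/4$. Each of (\ref{near}) and (\ref{far}) is then at most $\varepsilon(1-\ln x)$, which proves Eq.~(\ref{lemma}). If $x>4/\pi^2$, then $\Phi(x)>1$ and Eq.~(\ref{lemma}) follows from $\|\Pi_t-\Pi'_t\|_1\le n$. Since $\Phi$ is non-decreasing, Eqs.~(\ref{diag}) and (\ref{lemma}) give Eq.~(\ref{main}). The argument uses only $H,H'\ge0$.

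Now let $p^{(M)}$ be the map of the $M$ lowest modes. Take an interval $I\subset[0,1]$, of length $|I|$, that contains the $M$th largest eigenvalue of $A$, and let $N_I$ be the number of eigenvalues of $A$ in $I$. By Eq.~(\ref{lemma}), some $t\in I$ has $\|\Pi_t-\Pi'_t\|_1\le n\Phi(\zeta)/|I|$. For this $t$ we have $|\Tr\Pi_t-M|\le N_I$, and so $|\Tr\Pi'_t-M|\le N_I+\|\Pi_t-\Pi'_t\|_1$. The trace distance between nested projectors is the difference of their ranks. The triangle inequality therefore gives
\begin{equation}
\frac1N\sum_i|p_i^{(M)}-p_i'^{(M)}|\le\frac{2D\,\Phi(\zeta)}{|I|}+\frac{2N_I}{N}. \label{fixed}
\end{equation}
If the density of states of $X$ near the cutoff is bounded on the scale $|I|\sim\Phi^{1/2}$, the right-hand side is $O(\Phi^{1/2})$.

To prove Eq.~(\ref{overlap}), let $p_c$ be the smallest value of $p$ in its top quartile. Suppose that $m$ particles leave the quartile when $p$ is replaced by $p'$, so that $m$ others enter. Pair each leaving particle $i$ with an entering particle $j$. Then $p_i\ge p_c\ge p_j$ and $p'_j\ge p'_i$, so
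\[
|p_i-p'_i|+|p_j-p'_j|\ge|p_i-p_c|+|p_j-p_c| .
\]
At most $h^{-1}\sum_i|p_i-p'_i|$ of these $2m$ particles can therefore lie further than $h$ from $p_c$, and at most $N\nu(h)$ lie within $h$ of it. Equation~(\ref{overlap}) follows from $|O-O'|\le4m/N$.

\section{\label{app:opt}Optimality of the bounds}

Take two particles on a line, with a pair potential that is a quartic double well over the relevant range. Then $f^{(4)}=W_4$ is constant and $Q=W_4/6$. For a symmetric well the frequency is proportional to the distance between the minima, so the power of $\delta$ in Eq.~(\ref{wstar}) is optimal. As the upper minimum approaches an inflection point, $f(s)-E$ tends to $(W_4/72)(6s^2-8s^3+3s^4)$, which saturates Eq.~(\ref{barrier}).

For Eq.~(\ref{main}), compare a ring of $N$ unit springs in $D=1$ with the same ring with one spring cut, so that $\zeta\le1/N$. Let $M$ and $M'$ be the numbers of modes below the cutoff, including the translation. By interlacing, $|M-M'|\le1$. The map of the ring is uniform. The non-trivial modes of the cut ring are $\sqrt{2/N}\cos(kx_i/2)$, with $x_i=\pi(2i-1)/N$. Summing their squares gives
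\[
p'_i-p_i=\frac{M'-M-\frac12}{N}+\frac{\sin[(2i-1)\alpha]}{2N\sin(x_i/2)},
\]
where $\alpha=\pi(M'-\frac12)/N$. Using $|\sin x|\ge\sin^2x$ and $\sin x\le x$,
\[
\sum_i|p_i-p'_i|\ge\sum_{i=1}^N\frac{\sin^2[(2i-1)\alpha]}{\pi(2i-1)}-\frac32 .
\]
For $1/8\le M'/N\le3/8$ and large $N$, the partial sums of $\cos[2(2i-1)\alpha]$ are bounded uniformly. Summation by parts then shows that the right-hand side is $(4\pi)^{-1}\ln N-O(1)$. At fixed $\Omega$ this range of cutoffs has a weight bounded away from zero. The left-hand side of Eq.~(\ref{main}) is thus at least a constant times $N^{-1}\ln N$, and $\Phi$ cannot be replaced by any increasing function that is $o(\zeta\ln(1/\zeta))$. The logarithm is of the kind known from the orthogonality catastrophe and from differences of spectral projections \cite{Anderson,Pushnitski}.

\end{document}
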